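\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ka{\kappa}
\newcommand\cc{\mathrm{cc}}
\newcommand\M{\mathcal{M}}
\newcommand\Hh{\mathcal{H}}

\title{Jack polynomials and injectively decorated maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Dali conjectured that the Jack polynomial $J_\la$ is a generating series of bipartite maps whose edges are the boxes of $\la$, weighted by a statistic of non-orientability. We prove that this is true if and only if $\la$ does not contain the $3\times3$ square. In particular the conjecture fails for almost all partitions.
\end{abstract}

\section{Introduction}

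Young symmetrizers provide a classical expansion of Schur functions in power sums. Let $\la$ be a partition of $n$ and $J_\la$ the Jack polynomial with parameter $\al$. For $\al=1$ one has
\begin{equation}\label{young}
J_\la=\sum_{r,c}\mathrm{sgn}(c)\,p_{\mathrm{type}(rc)},
\end{equation}
where $r$ and $c$ run over the permutations of the boxes of $\la$ which preserve each row and each column, respectively. In 1988 Hanlon~\cite{H} conjectured that \eqref{young} extends to all $\al$ once every term is multiplied by a suitable power of $\al$.

A pair of permutations is a bipartite map on an orientable surface. F\'eray and \'Sniady~\cite{FS2} found an analogue of \eqref{young} for $\al=2$, in which non-orientable surfaces also occur.

Both formulas may be written in the same way. Let $\M(\la)$ be the set of rooted bipartite maps, not necessarily connected or orientable, whose edges are the boxes of $\la$, such that the edges at a black vertex lie in one row and the edges at a white vertex lie in one column. These maps are called ``injectively decorated''. If a map $M$ has $n$ edges, $v_\circ$ white vertices and $\cc$ components, we set
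\[w(M)=(-1)^{n-v_\circ}\,\al^{v_\circ-\cc}.\]
We denote by $\mu(M)$ its face type and put $b=\al-1$. Following Goulden and Jackson~\cite{GJ}, a ``statistic of non-orientability'' is a function $\vartheta$ with nonnegative integer values which vanishes exactly on orientable maps.

\begin{conj}[Ben Dali~{\cite[Conjecture 1]{BD}}]\label{conj}
For every partition $\la$ there is a statistic of non-orientability on $\M(\la)$ such that
\begin{equation}\label{inj}
J_\la=\sum_{M\in\M(\la)}w(M)\,b^{\vartheta(M)}\,p_{\mu(M)}.
\end{equation}
\end{conj}

For $\al=1$ and $\al=2$ the choice of $\vartheta$ is irrelevant, and \eqref{inj} is true by the two formulas just mentioned (see~\cite[Theorems 1.4 and 1.5]{BD}).

There is a parallel problem in which a box may be used by several edges. Do\l\k{e}ga, F\'eray and \'Sniady~\cite{DFS} proposed a weight for it, which works in some cases only, and Ben Dali and Do\l\k{e}ga~\cite{BDD} obtained a formula valid for all $\la$. For $\al=1,2$ the non-injective terms cancel~\cite{FS1,FS2}. Conjecture~\ref{conj} predicts that they can be dispensed with in general.

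For hooks the conjecture reduces to a result of Hanlon~\cite[Property 2]{H}. Ben Dali~\cite{BD} proved it for partitions with two columns. For arbitrary $\la$ he proved it at the level of the coefficients of $\al^0$ and $\al^1$. We know of no other case in the literature.

Our aim is to decide the conjecture for each partition.

\begin{theo}\label{main}
There is a statistic of non-orientability on $\M(\la)$ satisfying \eqref{inj} if and only if $\la_3\le 2$.
\end{theo}

Partitions with $\la_3\le2$ are called ``double hooks''. There are only $O(n^3)$ of them among the partitions of $n$, so that the conjecture is almost always false. The proof has two parts.
\begin{enumerate}
\item[(i)] We give an exact formula for the coefficient of $p_3^3p_1^{n-9}$ as a sum over $\M(\la)$. The embedding of $K_{3,3}$ in the torus by three hexagons appears there with weight $1+b-b^2$, whereas \eqref{inj} gives it weight $1$. No statistic can make up the difference, already in the coefficient of $\al^2$.
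\item[(ii)] For a double hook we construct a statistic, by cutting each map along the four boxes of the $2\times2$ square. The resulting sums have a closed generating function, which we identify by means of the Laplace--Beltrami operator.
\end{enumerate}
In both parts the identity to be proved is reduced to one of small degree in $\al$, which is then checked at $\al=1,2,1/2$. Such interpolation is a familiar device in the study of Jack polynomials. The work lies in the reduction.

Section 2 collects notation and the results which we quote. Section 3 computes the coefficient in (i), and Section 4 deduces the negative half of Theorem~\ref{main}. Section 5 studies maps with four edges. The statistic is defined in Section 6. Section 7 deals with Jack polynomials in two variables, and Section 8 completes the proof.

\section{Generalities}

\subsection{Jack polynomials}

We follow~\cite[Section VI.10]{Ma} and~\cite{S}, and write $\ka=1/\al$. We denote by $P_\la$ the monic Jack polynomial and by $J_\la$ its multiple in which $p_1^{|\la|}$ has coefficient $1$. The coefficients of $J_\la$ in power sums are polynomials in $\al$. The symbol $(a)_s$ stands for $a(a+1)\cdots(a+s-1)$.

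The duality between conjugate partitions reads
\begin{equation}\label{dual}
J_\la^{(\al)}\big|_{p_k\to-\al p_k}=(-\al)^{|\la|}\,J_{\la'}^{(1/\al)}.
\end{equation}
With $\partial_i=\partial/\partial p_i$, the Laplace--Beltrami operator is
\[L=\frac{\al}{2}\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j+\frac12\sum_{i,j}(i+j)\,p_ip_j\partial_{i+j}+\frac b2\sum_i i(i-1)\,p_i\partial_i.\]
It satisfies
\begin{equation}\label{LB}
LJ_\la=c(\la)J_\la,\qquad c(\la)=\sum_{(i,j)\in\la}\big(\al(j-1)-(i-1)\big).
\end{equation}

We shall need the ``strong factorization property'' of Do\l\k{e}ga and F\'eray.

\begin{theo}[\cite{DF}]\label{SF}
Let $\nu^1,\dots,\nu^q$ be partitions, $q\ge2$, and for $I\subset\{1,\dots,q\}$ let $\nu^I$ be the entrywise sum of the $\nu^i$, $i\in I$. Then
\[\prod_{|I|\ \mathrm{even}}J_{\nu^I}\equiv\prod_{|I|\ \mathrm{odd}}J_{\nu^I}\pmod{\al^{q-1}}.\]
\end{theo}

\subsection{Maps}

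All maps are bipartite and their edges are labelled by a finite ordered set $E$. Each edge has two sides. A \textit{marked map} is a pair of perfect matchings of the set of sides $E\times\{\pm\}$, whose pairs are called white corners and black corners.

The white (black) vertices are the cycles formed by the white (black) corners together with the edges. The faces are the cycles formed by the corners of both colours. The degree of a face is its number of white corners, that is half its number of sides. These degrees form the partition $\mu(M)$, whose length is denoted by $\ell$.

A \textit{map} is a marked map up to exchanging the two sides of any edges. In each component the smallest edge is called the root edge. A \textit{rooted map} is a marked map up to exchanging the two sides of non-root edges. It corresponds to $2^{|E|-\cc}$ marked maps. The number of rootings of a map is the same for any other choice of root edges, and we use this freely. A connected map with a vertex of degree at least $3$ has two rootings.

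Recall the usual description~\cite{MT}. Given a connected graph and a spanning tree, a rooted map on this graph amounts to a cyclic order at each vertex and a set of ``twisted'' edges outside the tree. The cyclic orders are the cycles of two permutations $\pi_\circ,\pi_\bullet$ of $E$. The map is orientable when no edge is twisted, and its faces are then the cycles of $\pi_\bullet\pi_\circ$.

The Euler genus is $g=2\cc-v_\circ-v_\bullet+|E|-\ell$. We define a weight $\omega$, multiplicative over components, by
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
surface & sphere & projective plane & torus & Klein bottle\\ \hline
$\omega$ & $1$ & $b$ & $\al-b^2$ & $b^2$\\ \hline
\end{tabular}
\end{center}
It has degree at most $g$ in $\al$, and
\begin{equation}\label{spec}
\omega(M)=\begin{cases}
1\ \textrm{if $M$ is orientable, $0$ otherwise},&\al=1,\\
b^{\,g},&\al=2\ \textrm{or}\ 1/2.
\end{cases}
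\end{equation}
Moreover $\omega(\al)=(-\al)^g\omega(1/\al)$. Hence if $M'$ is obtained from $M$ by exchanging colours, we have
\begin{equation}\label{dualM}
w(M)\,\omega(M)=(-\al)^{|E|-\ell}\,\big(w(M')\,\omega(M')\big)\big|_{\al\to1/\al}.
\end{equation}

\subsection{Two sums over labelled maps}

The next statement is~\cite[Theorem 3.3]{BD}, a variant of a theorem of Chapuy and Do\l\k{e}ga~\cite{CD}. There is a statistic of non-orientability $\vartheta_0$, independent of the rooting, such that
\[\frac1{s!}\sum_M u^{v_\circ}v^{v_\bullet}\al^{-\cc}\,b^{\vartheta_0(M)}p_{\mu(M)}=\sum_{|\nu|=s}\frac{J_\nu\,J_\nu(\underline u)\,J_\nu(\underline v)}{\langle J_\nu,J_\nu\rangle}.\]
Here $M$ runs over all rooted maps on $\{1,\dots,s\}$, and $J_\nu(\underline u)=\prod_{(i,j)\in\nu}(u+\al(j-1)-i+1)$.

For $u=v=1$ only the row $\nu=(s)$ contributes, and for $u=v=-\al$ only the column $\nu=(1^s)$. Writing $q_d$ instead of $p_d$, we obtain
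\begin{align}
\sum_M(-\ka)^s\al^{-\cc}\,b^{\vartheta_0(M)}q_{\mu(M)}&=(-1)^ss!\,(\ka)_s\,[\xi^s]\exp\Big(\ka\sum_{d\ge1}q_d\,\xi^d/d\Big),\label{rowsum}\\
\sum_M(-\al)^{v_\circ+v_\bullet}\al^{-\cc}\,b^{\vartheta_0(M)}q_{\mu(M)}&=(-1)^ss!\,(\al)_s\,[\xi^s]\exp\Big(-\sum_{d\ge1}q_d\,\xi^d/d\Big).\label{colsum}
\end{align}

\section{Faces of degree three}

A map in $\M(\la)$ has no multiple edge, since a row and a column meet in at most one box. In particular its faces of degree $1$ are its isolated edges.

\begin{prop}\label{hex}
Let $M$ be a connected map without multiple edges, with at most three faces, all of degree $3$. Suppose that $M$ is not spherical. Then it has three faces, and either
\begin{itemize}
\item[(i)] $M$ lies on the projective plane and $v_\circ\ge3$, or
\item[(ii)] $M$ lies on the torus and its graph is $K_{3,3}$.
\end{itemize}
A given graph $K_{3,3}$ carries exactly four rooted maps of the second kind.
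\end{prop}
\begin{proof}
If $v_\circ=1$ the graph is a star. If $v_\circ=2$, deleting the black leaves gives a map on some $K_{2,m}$. Its faces have even degree, at most $3$, so there are $m$ of them and the map is spherical. The same applies to the other colour.

Thus $v_\circ,v_\bullet\ge3$ and $g=2+2\ell-v_\circ-v_\bullet\le2\ell-4$. It follows that $\ell=3$ and $g\le2$, with equality only if the graph is $K_{3,3}$.

On $K_{3,3}$ a face never goes back along the edge it has just used. Hence a face of degree $3$ is a Hamiltonian cycle, the complement of a perfect matching. Each edge lies on two faces, so the three matchings $m_1,m_2,m_3$ partition the edges. There are two such partitions, and each gives one map with two rootings. Orient the face $m_i\cup m_{i+1}$, indices modulo $3$, so that the edges of $m_i$ go from white to black. Then every edge is traversed once in each direction, and the map is orientable.
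\end{proof}

In particular $\omega$ is defined on all the maps of the following statement.

\begin{theo}\label{three}
Let $|\la|=n$, $k\le3$ and $3k\le n$. The coefficient of $p_3^kp_1^{n-3k}$ in $J_\la$ is
\[\sum w(M)\,\omega(M),\]
summed over the maps $M\in\M(\la)$ of face type $(3^k,1^{n-3k})$.
\end{theo}
\begin{proof}
Let $A_\la(t)$ be $J_\la$ specialized at $p_1=1$, $p_3=t$ and $p_i=0$ otherwise. Let $B_\la(t)$ be the generating function of the sums in the statement. Both have constant term $1$, and we work modulo $t^4$.

By \eqref{dual} and \eqref{dualM} we have
\begin{equation}\label{dualAB}
A_\la(t;\al)=A_{\la'}(\al^2t;1/\al),\qquad B_\la(t;\al)=B_{\la'}(\al^2t;1/\al).
\end{equation}
By \eqref{spec} and the known cases of \eqref{inj}, $A_\la=B_\la$ for $\al=1,2$. By \eqref{dualAB} this also holds for $\al=1/2$.

Let $\la$ have $p\ge1$ rows and $q$ columns. For a set $I$ of rows and a set $I'$ of columns, the boxes of $\la$ in $I\times I'$ form a Young diagram $\la(I,I')$. For any function $f$ on diagrams put
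\[\widehat f(\la)=\sum_{I,I'}(-1)^{p+q-|I|-|I'|}\,f\big(\la(I,I')\big).\]
We claim that $\widehat{\log A}\,(\la)$ and $\widehat{\log B}\,(\la)$ are divisible by $\al^{q-1}$.

For $A$, fix $I$ and apply Theorem~\ref{SF} to the $q$ columns of $\la$ restricted to the rows in $I$. If one of these columns is empty, the sum over $I'$ is zero.

For $B$, attach an indeterminate $\xi_C$ to each connected map $C$, with faces of degree $3$, which may occur as a component. Then $B_\la$ is the sum of $\prod\xi_C$ over all families of components with disjoint sets of boxes, evaluated at $\xi_C=w(C)\omega(C)t^{\ell(C)}$.

As in any cluster expansion, a monomial occurs in the logarithm only if its components are connected through shared boxes. Indeed otherwise the sum factorizes when all other indeterminates are set to zero. The alternating sum retains only the monomials which meet all $q$ columns. Since $C$ meets at most $v_\circ(C)$ columns, such a monomial satisfies $\sum_C(v_\circ(C)-1)\ge q-1$. This proves the claim.

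We now argue by induction on $k$. Assume that $A_\la\equiv B_\la$ modulo $t^k$ for all $\la$, and put
\[f(\la)=[t^k](\log A_\la-\log B_\la)=[t^k](A_\la-B_\la).\]
The polynomial $\widehat f(\la)$ is divisible by $\al^{q-1}$. By \eqref{dualAB} and the claim for $\la'$, its degree is at most $2k-p+1$. It vanishes at $\al=1,2,1/2$. Therefore it is zero unless $p+q\le2k-1$.

In the latter case $|\la|\le pq\le k(k-1)<3k$. Then $f$ vanishes on every $\la(I,I')$, and again $\widehat f(\la)=0$. Finally $\widehat f(\la)-f(\la)$ involves only smaller diagrams, so that $f=0$ by induction on $|\la|$.
\end{proof}

\section{The obstruction}

\begin{theo}\label{neg}
If $\la_3\ge3$, no statistic of non-orientability satisfies \eqref{inj}. More precisely, the coefficient of $\al^2p_3^3p_1^{n-9}$ is always strictly larger on the right-hand side.
\end{theo}
\begin{proof}
Let $m\ge1$ be the number of ways to choose three rows and three columns whose nine intersections belong to $\la$. By Theorem~\ref{three}, the coefficient of $p_3^3p_1^{n-9}$ in the right-hand side of \eqref{inj} exceeds that in $J_\la$ by
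\[\sum_Mw(M)\big(b^{\vartheta(M)}-\omega(M)\big).\]
Maps whose components are spheres contribute $0$. Any other map consists of isolated edges and of one component with nine edges, described by Proposition~\ref{hex}.

There are $4m$ maps with a torus. Each contributes
\[\al^2(1-\al+b^2)=\al^2(\al-1)(\al-2).\]
Together they give $8m$ to the coefficient of $\al^2$.

A projective component with $v\ge3$ white vertices contributes $(-\al)^{v-1}(b^{\vartheta(M)}-b)$. The coefficient of $\al^2$ is $0$ if $v>3$, and $(-1)^{\vartheta(M)}+1\ge0$ if $v=3$. The total is thus at least $8m$.
\end{proof}

\subsection*{Example}

For $\la=(3,3,3)$ the coefficient of $p_3^3$ in $J_\la$ is
\[8+36\al+80\al^2+72\al^3+80\al^4+36\al^5+8\al^6.\]
In this case all maps of face type $(3,3,3)$ happen to be orientable, and \eqref{inj} would give
\[8+36\al+88\al^2+60\al^3+84\al^4+36\al^5+8\al^6.\]
The coefficient $88$ counts $36$ forests, $48$ connected spherical maps and the $4$ tori. The two polynomials agree at $\al=1$ and $\al=2$.

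\section{Maps with four edges}

We turn to the positive half of Theorem~\ref{main}. For a series $f(x)$ without constant term we write $S(f)=\sum_af(x_a)$, so that $S(x^k)=p_k$. Consider two symmetric matrices of indeterminates
\[Y=\begin{pmatrix}u_1&u_0\\u_0&u_2\end{pmatrix},\qquad Z=\begin{pmatrix}t_1&t_0\\t_0&t_2\end{pmatrix},\]
with eigenvalues $y_1,y_2$ and $z_1,z_2$. Put $U(x)=(1-xY)^{-1}$ and $V(x)=(1-xZ)^{-1}$.

Let $N$ be any map on $E=\{1,2,3,4\}$, multiple edges being allowed. Let $\phi:e\mapsto(i_e,j_e)$ be a function from $E$ to the $2\times2$ square. We define
\[W_\phi(N)=\prod_{\textrm{faces}}S\Big(x^{d}\prod_{\textrm{black }\{e,e'\}}U_{i_ei_{e'}}(x)\prod_{\textrm{white }\{e,e'\}}V_{j_ej_{e'}}(x)\Big).\]
Here $d$ is the degree of the face, and the inner products run over its corners, each denoted by the edges of its two sides. This expression is homogeneous of degree $\ell$ in the variables $p_k$, each counted with degree $1$.

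\subsection{Maps with one face}

The pairing in the following proof goes back to La Croix~\cite{LC}.

\begin{prop}\label{oneface}
Fix a connected graph of cycle rank $g$, a spanning tree and cyclic orders $(\pi_\circ,\pi_\bullet)$. Among the $2^g$ corresponding maps, an odd number $2m+1$ have one face. If $g\le1$ then $m=0$. If $g=2$ there are $m$ tori and $m+1$ Klein bottles.
\end{prop}
\begin{proof}
Start from the tree and add the other edges in a fixed order, each twisted or not. If the ends of the new edge lie in one face, one choice splits this face. The other keeps the number of faces and makes the map non-orientable. If the ends lie in two faces, both choices merge them.

Exactly one sequence of choices never splits a face. Any other sequence ending with one face has a last merging step, after which all choices are forced. Changing the choice at this step groups these sequences in pairs. For $g=2$ such a pair consists of the two ways to join the faces of a spherical map, which give a torus and a Klein bottle.
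\end{proof}

So far $\omega(N)$ is undefined only when $g=3$. Then $N$ has one face and one vertex of each colour. We put two such maps in the same \textit{class} if they have the same cyclic order, up to reversal, at each vertex. Clearly $w$ and $W_\phi$ are constant on a class.

A class comes from four pairs $(\pi_\circ^{\pm1},\pi_\bullet^{\pm1})$, and changing the rooting inverts both permutations. By Proposition~\ref{oneface} it consists of $2+2m$ maps for some $m\ge0$, each with two rootings. On this class we set
\begin{equation}\label{genus3}
\omega=\frac{2b^3+m\,\al b}{2+2m}.
\end{equation}
Property \eqref{spec} remains true, and $\omega$ does not depend on the labels.

\subsection{An invariant}

Summing over all rooted maps on $E$, put
\[K_\phi=\sum_Nw(N)\,\omega(N)\,W_\phi(N).\]

\begin{prop}\label{cancel}
If $\phi$ is not injective, then $K_\phi=0$.
\end{prop}
\begin{proof}
Let $\phi(e)=\phi(e')$. For $\al=1$ and $\al=2$ we use the cancellations of F\'eray and \'Sniady~\cite{FS1,FS2}.

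For $\al=1$ the sum runs over pairs of permutations, with weight $\mathrm{sgn}\,\pi_\circ$. Let $\tau$ be the transposition $(e\,e')$. Replacing $(\pi_\circ,\pi_\bullet)$ by $(\tau\pi_\circ,\pi_\bullet\tau)$ preserves $W_\phi$ and changes the sign.

For $\al=2$ we sum over marked maps, each with weight $2^{-4}(-2)^{v_\circ}$. Permuting the four sides of $e$ and $e'$, simultaneously in both matchings, preserves $W_\phi$ and $\ell$. The white corners and the other two edges join these four sides by two paths. Under the permutations, each of the three possible pairings occurs equally often. One of them produces two white vertices, and the other two produce one. We conclude because $(-2)^2+2\cdot(-2)=0$.

For $\al=1/2$ the weight of a marked map is $2^{-4}(-2)^{v_\bullet+\ell-4}$, by \eqref{spec}. The same argument applies to the black vertices.

Now $w\omega$ has degree at most $v_\circ-\cc+g=4-\ell-(v_\bullet-\cc)\le4-\ell$ in $\al$. Hence the parts of $K_\phi$ with $\ell\ge2$ vanish identically. For $\ell=1$ we need a fourth value, and we take $\al=0$.

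Only maps with $v_\circ=1$ then remain. They have $w=-1$ and $(-1)^g=\mathrm{sgn}\,\pi_\bullet$. For $g\le2$, Proposition~\ref{oneface} shows that the sum of $\omega$ over the one-face maps with given cyclic orders is $(-1)^g$. For $g=3$ the rooted maps of a class give $-4$ by \eqref{genus3}, that is $-1$ for each of its four pairs. The part with $\ell=1$ is therefore
\[-\sum_{\pi_\circ\ \textrm{a $4$-cycle}}S\Big(x^4\,\det\big(U_{i_ai_{a'}}(x)\big)_{a,a'\in E}\ \prod_{a\in E}V_{j_aj_{\pi_\circ(a)}}(x)\Big).\]
The determinant has two equal rows, and is zero.
\end{proof}

Write $f_{ij}=x/\big((1-xy_i)(1-xz_j)\big)$ and define
\begin{equation}\label{K}
K(y,z)=\sum_{\pi}\gamma_\pi\prod_{\beta\in\pi}S\Big(\prod_{(i,j)\in\beta}f_{ij}\Big).
\end{equation}
The sum runs over the set partitions $\pi$ of the $2\times2$ square. The coefficient $\gamma_\pi$ depends on the blocks which are not singletons, as follows.
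\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
blocks & $\gamma_\pi$ & blocks & $\gamma_\pi$\\ \hline
none & $1$ & both columns & $1$\\
one row & $\al$ & both diagonals & $\al$\\
one column & $-1$ & three boxes & $-\al$\\
both rows & $\al^2$ & four boxes & $\al-\al^2$\\ \hline
\end{tabular}
\end{center}

\begin{prop}\label{inv}
If $\phi$ is bijective, then $K_\phi=K(y,z)$.
\end{prop}
\begin{proof}
The $24$ bijections give the same sum. By Proposition~\ref{cancel}, $24K_\phi$ is thus the sum of $K_\psi$ over all functions $\psi$. Summing over the indices $i_e$ produces the trace of a product of matrices $U(x_a)$ around each black vertex, and similarly for white vertices. Hence $K_\phi$ depends only on the eigenvalues, and we may take $Y$ and $Z$ diagonal.

The maps which remain are those of $\M((2,2))$. The four paths with four edges and the projective cycle have one face, and total weight $2\al-2\al^2+\al b=\al-\al^2$. The spherical cycle has weight $\al$, and each of its faces gives $f_{11}f_{22}=f_{12}f_{21}$. The other maps are disconnected forests, and give the other entries of the table.
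\end{proof}

\subsection{A statistic}

From now on we identify $E$ with the square through a bijection $\phi$, and write $W$ for $W_\phi$.

\begin{prop}\label{stat4}
There is a statistic of non-orientability $\vartheta_1$ on the maps on $E$, independent of the rooting, such that
\[\sum_Nw(N)\,b^{\vartheta_1(N)}\,W(N)=K(y,z).\]
\end{prop}
\begin{proof}
We first match injectively each map containing a torus with a map containing a Klein bottle instead, preserving $w$ and $W$. The torus has either one face and at most three vertices, or two faces, two vertices and four edges. In all cases it has two rootings, and so will its partner.

Suppose that the face type of the torus is not $(2,2)$. Then some edge which is not a bridge has both sides on one face. Choose one and twist it. This edge joins two faces of the map obtained by deleting it. Hence twisting keeps the corners of each face, and yields a Klein bottle.

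If two tori have the same image, they differ by twisting two such edges, or none. These two edges form a cut, since both maps are orientable. As one colour has a single vertex, this cut is the set of edges at a vertex of degree $2$. Twisting both does not change the map. This proves injectivity.

There remains the type $(2,2)$. Let $r,c,d$ be the pairings of the square by rows, columns and diagonals. Denote by $[P|Q]$ the face of degree $2$ whose white corners are the pairs of $P$ and whose black corners are the pairs of $Q\ne P$. A product of two $4$-cycles has type $(2,2)$ only if they are equal. So there are three tori, which we match as follows:
\[[r|c][c|r]\mapsto[r|d][c|r],\qquad[r|d][d|r]\mapsto[r|c][d|r],\qquad[c|d][d|c]\mapsto[c|d][r|c].\]
The images have two vertices and two faces and are not among the tori, so they are Klein bottles. Black corners of type $c$ or $d$ both give $U_{12}^2$, and white corners of type $r$ or $d$ both give $V_{12}^2$. Thus $W$ is preserved.

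We now put $\vartheta_1=0$ on orientable maps and $\vartheta_1=1$ on the images just defined. A matched pair has total weight $1+b=(\al-b^2)+b^2$. In a class of genus $3$ we give two maps the value $3$, $m$ maps the value $2$ and $m$ maps the value $1$. The total is $2b^3+m\al b$, as in \eqref{genus3}. On all other maps we put $\vartheta_1=g$, so that $b^{\vartheta_1}=\omega$.

The sum is therefore unchanged when $\omega$ is replaced by $b^{\vartheta_1}$, and we apply Proposition~\ref{inv}.
\end{proof}

\section{Adding rows and columns}

A double hook $\la$ which contains the $2\times2$ square is determined by two arbitrary partitions of length at most $2$,
\[\rho=(\la_1-2,\la_2-2),\qquad\sigma=(\la'_1-2,\la'_2-2).\]

\subsection{Decomposition of a map}

Let $M\in\M(\la)$. An edge is \textit{pendant} if it lies in a column $j\ge3$ and its white end is a leaf, or in a row $i\ge3$ and its black end is a leaf. Deleting the pendant edges leaves the \textit{core} of $M$. In each component meeting the core we take the root edge in the core. The other components are stars.

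Outside the square, the edges of the core come in pairs. A pair fills a column $j\ge3$ or a row $i\ge3$, and shares a vertex of degree $2$. We erase this vertex and call the resulting edge a \textit{link}. The links coming from columns form a map $R$, whose two colours are the rows $1$ and $2$. The links coming from rows form a map $C$, whose two colours are the columns $1$ and $2$.

We define a third map $N$, whose edges are the boxes of the square. Start from the black end of a side of such an edge. Follow the face of the core along links of $R$, until a side of the square is reached. These two sides form a black corner of $N$, and the number of link sides traversed is its \textit{length}. The length is even if and only if the two boxes lie in the same row. White corners are defined likewise with $C$ and columns.

If all corners of a vertex of $N$ have length $0$, it is a vertex of the core. Otherwise it runs once around a face of $R$ or $C$, and we say that it is \textit{glued} to this face. Topologically, one removes a disc at the vertex and a disc in the face, and identifies the two boundaries.

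Conversely, a marked core is uniquely specified by
\begin{itemize}
\item[(i)] three marked maps $R,C,N$,
\item[(ii)] lengths of the required parity for the corners of $N$,
\item[(iii)] for each vertex of $N$ of total length $2d>0$, a face of degree $d$, in $R$ if the vertex is black and in $C$ if it is white, these faces being distinct,
\item[(iv)] for each such vertex, one of $2d$ identifications, namely $d$ rotations in each of two directions.
\end{itemize}
The choices (iv) affect neither the degrees of the faces of the core, nor the number of corners which each face has in each of the first two rows and columns.

\subsection{The statistic}

Consider the graph whose nodes are the components of $R$, $C$ and $N$, with one edge for each of the $k$ glued vertices. Its components are those of the core. Choose a spanning forest by a rule depending only on this labelled graph. The number of edges outside the forest is
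\begin{equation}\label{h}
h=k-\cc(R)-\cc(C)-\cc(N)+\cc(\textrm{core}).
\end{equation}

First perform the gluings of the forest. This gives a rooted map, which is a connected sum of the pieces. For each of the $h$ remaining gluings, declare one of the two directions \textit{straight}. If the component concerned is orientable we take the direction compatible with its orientation, and otherwise we make an arbitrary fixed choice. Let $\varepsilon(M)$ be the number of these $h$ gluings which are not straight. We define
\begin{equation}\label{theta}
\vartheta(M)=\vartheta_0(R)+\vartheta_0(C)+\vartheta_1(N)+\varepsilon(M).
\end{equation}
By construction $\vartheta(M)=0$ if and only if $M$ is orientable. We denote by $F_\la$ the right-hand side of \eqref{inj} for this statistic.

\subsection{The generating function}

For a series $f$ in the entries of $Y$, put
\[\Phi^\ka_\rho(f)=\sum_{s=0}^{\rho_2}\binom{\rho_2}{s}(-1)^ss!\,(\ka)_s\,(\rho_1-s)!\,(\rho_2-s)!\,\big[u_1^{\rho_1-s}u_2^{\rho_2-s}u_0^{2s}\big]f.\]
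Define $\Phi^\al_\sigma$ in the same way on series in the entries of $Z$. Finally let
\[\Pi=\prod_a\frac{\det(1-x_aZ)}{\det(1-x_aY)^\ka},\qquad T=\Pi\,K(y,z).\]

\begin{prop}\label{gen}
We have
\[F_\la=\al^{|\rho|}(-1)^{|\sigma|}\,\Phi^\ka_\rho\,\Phi^\al_\sigma(T).\]
\end{prop}
\begin{proof}
Let $R$ have $s$ edges. The columns $j\ge3$ then contain $|\rho|-s$ white vertices. Hence
\[w(M)=\al^{|\rho|}(-1)^{|\sigma|}\,(-\ka)^s\,(-\al)^{v}\,\al^{-\cc(M)},\]
where $v$ counts the white vertices of the first two columns. These are the vertices of $C$, the white vertices of $N$ which are not glued, and the centres of the stars in these columns.

Firstly we sum over cores. Summing over the directions of the last $h$ gluings, we may replace $b^{\varepsilon}$ by its average $(\al/2)^h$. By \eqref{h},
\[(2/\al)^{\cc(\textrm{core})}(\al/2)^h=(2/\al)^{\cc(R)+\cc(C)+\cc(N)}(\al/2)^k.\]
We pass from rooted cores to marked cores, and then back to rooted $R$, $C$ and $N$. The last identity shows that these three maps may be summed independently, each with its own factor $\al^{-\cc}$. Each gluing to a face of degree $d$ then has weight $2d\cdot\al/2=\al d$.

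The sums over $R$ and $C$ are \eqref{rowsum} and \eqref{colsum}. Choosing a face for a glued vertex amounts to applying $\al d\,\partial/\partial q_d$. This multiplies the first exponential by $\xi^d$ and the second by $-\al\xi^d$. We take $\xi=u_0^2$ in the first and $\xi=t_0^2$ in the second. Then every black vertex of $N$ has weight $1$ and every white vertex has weight $-\al$, whether it is glued or not. Every link side has weight $u_0$ or $t_0$, and the lengths of the corners may be summed independently.

Secondly we insert the pendant edges, using exponential generating functions in $u_1,u_2,t_1,t_2$. Let $x$ record the degree of a face of $M$. A link side contributes $x$. A corner of the core in row $i\le2$ receives a sequence of pendant edges, and contributes $1/(1-xu_i)$.

Summing over its length, a black corner of $N$ between the rows $i$ and $i'$ thus contributes $U_{ii'}(x)$. Similarly a white corner contributes $V_{jj'}(x)$. By Proposition~\ref{stat4} the sum over $N$ is $K(y,z)$.

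The faces of $R$ which are not glued are accounted for by
\[q_d=S\Big(\frac{x^{2d}}{(1-xu_1)^d(1-xu_2)^d}\Big).\]
The stars of row $i$ give $\exp(\ka\sum_mp_mu_i^m/m)$. Together with the exponential in \eqref{rowsum}, they produce $\prod_a\det(1-x_aY)^{-\ka}$. In the same way $C$ and the stars of the first two columns produce $\prod_a\det(1-x_aZ)$.

It remains to choose the $s$ columns carrying links, in $\binom{\rho_2}{s}$ ways, and to label the $\rho_i-s$ pendant edges of row $i$. With the prefactor of \eqref{rowsum} this gives $\Phi^\ka_\rho$. The boxes below the square give $\Phi^\al_\sigma$ likewise.
\end{proof}

\section{Two variables}

On symmetric functions of $y_1,y_2$ the operator $L$ becomes
\[L_y=\frac\al2\sum_iy_i^2\,\partial_{y_i}^2+\frac{y_1y_2}{y_1-y_2}\,(\partial_{y_1}-\partial_{y_2}).\]
We denote by $E_y$ the Euler operator. The operator $D$ below is the Cayley operator of a Lorentz cone~\cite{FK}, whose dimension is treated as a parameter.

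\begin{prop}\label{two}
Let $f$ be a symmetric series in the eigenvalues of $Y$. Up to a nonzero factor, $\Phi^\ka_\rho(f)$ is the coefficient of $P^{(\al)}_\rho(y_1,y_2)$ in $f$.
\end{prop}
\begin{proof}
With $r=u_0^2$ and $D=\partial_{u_1}\partial_{u_2}-r\partial_r^2-\ka\partial_r$, we have
\[\Phi^\ka_\rho(f)=\partial_{u_1}^{\rho_1-\rho_2}D^{\rho_2}f\,\big|_{Y=0}.\]
Write $f$ as a function of $u_1+u_2=y_1+y_2$ and $u_1u_2-r=y_1y_2$. The chain rule gives
\[Df=\partial_{y_1}\partial_{y_2}f-\ka\,\frac{\partial_{y_1}f-\partial_{y_2}f}{y_1-y_2},\]
that is $y_1y_2D=E_y(E_y-1)/2-\ka L_y$.

If $\nu_2>0$ one has $P_\nu=y_1y_2P_{\nu-(1,1)}$, and \eqref{LB} yields $DP_\nu=\nu_2(\nu_1+\ka)P_{\nu-(1,1)}$. If $\nu_2=0$ it yields $DP_\nu=0$. Setting $u_0=u_2=0$ amounts to setting $y_2=0$, which kills $P_\nu$ when $\nu_2>0$. Hence $\Phi^\ka_\rho(P_\nu)\ne0$ exactly when $\nu=\rho$.
\end{proof}

This holds for $\al$ an indeterminate or a positive real number. In the same way $\Phi^\al_\sigma$ extracts the coefficient of $P^{(1/\al)}_\sigma(z_1,z_2)$. The latter is an eigenfunction of
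\[L'_z=-\frac12\sum_jz_j^2\,\partial_{z_j}^2-\al\,\frac{z_1z_2}{z_1-z_2}\,(\partial_{z_1}-\partial_{z_2}),\]
with eigenvalue $c(\sigma')$.

\section{The case of double hooks}

The table in Section 5 shows that the substitution $p_k\to-\al p_k$ transforms $T^{(\al)}(y,z)$ into $\al^4T^{(1/\al)}(z,y)$. By Proposition~\ref{gen} the family $F_\la$ therefore satisfies the duality \eqref{dual}. We know that $F_\la=J_\la$ for $\al=1$ and $\al=2$. Hence this also holds for $\al=1/2$.

\begin{prop}\label{eigen}
We have $LF_\la=c(\la)F_\la$.
\end{prop}
\begin{proof}
Observe that $c(\la)=c(\rho)+c(\sigma')+2\al|\rho|-2|\sigma|+2b$. By Propositions~\ref{gen} and~\ref{two}, the statement for all $\rho,\sigma$ is equivalent to $\Hh T=0$, where
\[\Hh=L-L_y-L'_z-2\al E_y+2E_z-2b.\]
In particular $\Hh T=0$ for $\al=1,2,1/2$.

Write $\Pi=\exp(\ka A+B)$, with
\[A=\sum_kp_k\,(y_1^k+y_2^k)/k,\qquad B=-\sum_kp_k\,(z_1^k+z_2^k)/k.\]
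The two Cauchy formulas for Jack polynomials give $Le^{\ka A}=L_ye^{\ka A}$ and $Le^B=L'_ze^B$. With $\Gamma(f,f')=\sum_{i,j}ij\,p_{i+j}\,\partial_if\,\partial_jf'$, the operator $\tilde\Hh=\Pi^{-1}\Hh\Pi$ is therefore
\[\tilde\Hh f=\Hh f+\Gamma(A+\al B,f)+\Gamma(A,B)f-\sum_iy_i^2\,\partial_{y_i}A\,\partial_{y_i}f+\sum_jz_j^2\,\partial_{z_j}B\,\partial_{z_j}f.\]
It has degree $1$ in $\al$, and $K$ has degree $2$. Thus
\[\tilde\Hh K=(\al-1)(\al-2)(2\al-1)\,Q,\]
with $Q$ independent of $\al$. We show that $Q=0$, using the total degree in the variables $p_k$, which we call the $p$-degree.

Firstly take the coefficient of $\al^3$. The coefficient of $\al^2$ in $K$ has $p$-degree $2$, and the coefficient of $\al$ in $\tilde\Hh$ does not raise the $p$-degree. So $Q$ has $p$-degree at most $2$.

Secondly put $\al=0$. Then $K=k(z_1)k(z_2)$, where
\[k(z_j)=S(f_{1j})S(f_{2j})-S(f_{1j}f_{2j})\]
has $p$-degree $2$. The operator $\tilde\Hh$ becomes $\delta+H(z_1)+H(z_2)$. Here $\delta$ is a derivation in $p$ and $y$ which does not involve $z$, and $H(z)$ is a differential operator in the single variable $z$, with coefficients depending on $p$ and $y$. Setting $q(z)=(\delta+H(z))k(z)$, we get
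\[-2Q=q(z_1)k(z_2)+k(z_1)q(z_2).\]
The series $q$ has no term of $p$-degree $0$. If it were nonzero, the right-hand side would have $p$-degree at least $3$ at $z_1=z_2$. Hence $q=0$ and $Q=0$.
\end{proof}

\begin{prop}\label{tri}
If $J_\nu$ occurs in $F_\la$, then $\nu$ is the double hook associated with $(\rho_1+i,\rho_2-i)$ and $(\sigma_1+j,\sigma_2-j)$, for some $i,j\ge0$.
\end{prop}
\begin{proof}
Expand \eqref{K} as a sum of products $\prod f_{ij}(x_{a_{ij}})$ over all fillings $(a_{ij})$ of the square. The coefficient of a filling is the sum of $\gamma_\pi$ over the partitions $\pi$ on whose blocks it is constant.

This coefficient vanishes when some column has two equal entries. Indeed, according to the further coincidences, it is $1-1$, or $1-1-1+1$, or $1-1+\al-\al$, or
\[1+2\al-2+\al^2+1+\al-4\al+(\al-\al^2).\]

For any other filling, the denominators in $z_j$ cancel against $\Pi$, and column $j$ contributes
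\[x_{a_{1j}}x_{a_{2j}}\prod_{a\ne a_{1j},a_{2j}}(1-x_az_j).\]
So every monomial in $x$ of the coefficient of $z_1^{k_1}z_2^{k_2}$ in $T$ is divisible by a product of two squarefree monomials, of degrees $k_1+2$ and $k_2+2$.

The coefficient of $P_\sigma(z)$ is a combination of such coefficients with $k_1\ge\sigma_1$ and $k_1+k_2=|\sigma|$. Hence $F_\la$ is a combination of monomial functions $m_\nu$ with
\[\nu'_1\ge\la'_1,\qquad\nu'_1+\nu'_2\ge\la'_1+\la'_2.\]
These partitions form a lower ideal for the dominance order. Thus the same inequalities hold for every $J_\nu$ occurring in $F_\la$. By duality we also have $\nu_1\ge\la_1$ and $\nu_1+\nu_2\ge\la_1+\la_2$.

Now $|\nu|\ge\nu_1+\nu_2+\nu'_1+\nu'_2-4$, with equality exactly for double hooks containing the square. Since $|\nu|=|\la|$, this inequality and both inequalities on sums are equalities.
\end{proof}

\begin{theo}\label{pos}
Let $\la$ be a double hook containing the $2\times2$ square. Then the statistic \eqref{theta} satisfies \eqref{inj}, and
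\[J_\la=\al^{|\rho|}(-1)^{|\sigma|}\,\Phi^\ka_\rho\,\Phi^\al_\sigma(\Pi K).\]
\end{theo}
\begin{proof}
Let $\al$ be an indeterminate, and let $J_\nu$ occur in $F_\la$. By Propositions~\ref{eigen} and~\ref{tri},
\[0=c(\nu)-c(\la)=\al\big(i(\rho_1-\rho_2+i)-j\big)+i-j(\sigma_1-\sigma_2+j).\]
This forces either $\nu=\la$, or $i=j=1$ with $\rho_1=\rho_2$ and $\sigma_1=\sigma_2$. Thus $F_\la$ involves $J_\la$ and at most one other $J_\nu$.

The coefficients of $p_1^n$ and $p_3p_1^{n-3}$ in $F_\la$ come from forests only. By Theorem~\ref{three} they are those of $J_\la$. The first one gives $F_\la=J_\la+a(J_\nu-J_\la)$ for some $a\in\mathbf Q(\al)$.

By the same theorem, the coefficient of $p_3p_1^{n-3}$ in $J_\nu$ equals $2\sum_k\binom{\nu'_k}{3}$ at $\al=0$. Since $(\nu'_1,\nu'_2)=(\la'_1+1,\la'_1-1)$, this exceeds its value for $\la$ by $2(\la'_1-1)>0$. Hence $a=0$.
\end{proof}

For a hook all maps of $\M(\la)$ are forests, and \eqref{inj} is Hanlon's result~\cite[Property 2]{H}, as observed in~\cite{BD}. Together with Theorems~\ref{neg} and~\ref{pos}, this proves Theorem~\ref{main}.

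\section{Final remarks}

The obstruction does not come from the requirement that weights be monomials. Replace $b^{\vartheta(M)}$ by any polynomial in $b$ with nonnegative real coefficients and the same values at $b=0$ and $b=1$. An orientable map still has weight $1$, and any weight is at least $-1$ at $b=-1$. So the proof of Theorem~\ref{neg} applies unchanged.

The two halves of the theorem have a common source. A torus has the natural weight $\al-b^2$, which can be turned into $1$ when a Klein bottle is available to absorb the difference. Proposition~\ref{stat4} provides these Klein bottles for double hooks, whereas Proposition~\ref{hex} shows that $K_{3,3}$ has none with three hexagonal faces. It would be interesting to extend $\omega$ to all genera, so as to obtain an injective formula with signed weights for every $\la$.

Finally, Theorem~\ref{neg} does not refute Hanlon's original conjecture, in which the exponent of $\al$ on each orientable map is free. That problem remains open.

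\end{document}
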